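\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Autoconvolutions and Generalized Sidon Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\e}{\varepsilon}
\newcommand{\Bg}{B^{\ast}[g]}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
A $\Bg$ set is one in which no sum arises from more than $g$ ordered pairs of elements.
Let $R(g,n)$ be the size of the largest $\Bg$ subset of $\{1,\dots,n\}$, and let
$\Delta(\e)$ be the measure of symmetric subset that can be guaranteed inside a subset of
$[0,1]$ of measure $\e$. Martin and O'Bryant proved that $R(g,n)\le n\Delta^{-1}(g/n)$.
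We prove that equality holds up to a factor $1+O(g^{-1/3}\log^{2/3}g)$, uniformly for all
$n\ge g\ge2$. We also show that in every cyclic group of order $n\ge g$ the largest $\Bg$
set has size $\sqrt{gn}$, up to the same factor. Both results come from one construction,
which realizes a prescribed autoconvolution of height at most $g$ as the representation
function of a set of integers, with a pointwise error $O((g\log g)^{2/3})$ that does not
depend on $n$.

The representation function of a sparse set always fluctuates by about the square root of
its mean or more. We show that in suitable groups the large fluctuations can all be made
to point downward. Consequently, over all large abelian groups $G$, the best constant $c$
for $\Bg$ sets of size $c\sqrt{|G|}$ is $\sqrt g-o(1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

For a subset $S$ of an abelian group, let $r_S(z)$ be the number of ordered pairs
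$(s,s')\in S\times S$ with $s+s'=z$. We call $S$ a {\em $\Bg$ set}, or a generalized Sidon
set, if $r_S(z)\le g$ for every $z$. How large can such a set be? For the integers, the
quantity to be determined is
\[
R(g,n):=\max\{|S|\colon S\subseteq\{1,\dots,n\},\ S\text{ is a $\Bg$ set}\}.
\]

There is a continuous question of the same kind. The largest symmetric subset of a set
$A\subseteq[0,1)$ has measure $\|1_A*1_A\|_\infty$, and Martin and O'Bryant~\cite{MO}
studied the function
\[
\Delta(\e):=\inf\{\|1_A*1_A\|_\infty\colon A\subseteq[0,1)\text{ has measure }\e\}.
\]
By \cite[Lemmas 3.2, 3.3 and 3.5]{MO} it is a continuous, strictly increasing bijection of
$[0,1]$, and by \cite[Proposition 5.1]{MO},
\begin{equation}\label{MO.eq}
R(g,n)\le n\,\Delta^{-1}(g/n)\qquad(n\ge g\ge1).
\end{equation}
A closely related constant, introduced by Schinzel and Schmidt~\cite{SS}, is
\[
\sigma:=\sup\Big\{\int f\colon f\ge0\text{ is supported on }[0,1],\ \|f*f\|_\infty\le1\Big\}.
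\]
Its value is unknown. Matolcsi and Vinuesa~\cite{MV} disproved the guess
$\sigma=2/\sqrt\pi$, and the computations in \cite{Y} and \cite{CS} give
$1.1535<\sigma\le1.25$; see also~\cite{KP}.

The subject of this paper is how much is lost in \eqref{MO.eq}. When $g$ is much larger
than $\log n$, a function can be turned into a set by choosing elements at random
\cite{MO,CV}. When $g$ is fixed and $n$ is large, this fails, because a random set of size
about $\sqrt n$ has sums of unbounded multiplicity. Cilleruelo, Ruzsa and
Vinuesa~\cite{CRV} overcame this obstacle, and theirs is the closest earlier work to ours.
They proved that
\[
\underline\rho(g):=\liminf_{n\to\infty}\frac{R(g,n)}{\sqrt{gn}}
\qquad\text{and}\qquad
\overline\rho(g):=\limsup_{n\to\infty}\frac{R(g,n)}{\sqrt{gn}}
\]
both tend to $\sigma$ as $g\to\infty$, without stating a rate.

We say at the outset where we fall short. We do not prove that
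$\underline\rho(g)=\overline\rho(g)$ for any $g\ge4$, and we do not evaluate $\sigma$. Our
results determine the discrete quantities in terms of the continuous ones, with a
power-saving error term and with no restriction on~$n$.

Throughout the paper, the constants implied by $O$, $\ll$ and $\asymp$ are absolute, and
\[
E=E(g):=(g\log g)^{2/3}.
\]

\subsection{Passing from Functions to Sets}

By an {\em $m$-step function} we mean a nonnegative function on $\R$ that vanishes outside
$[0,1)$ and is constant on each interval $[\frac im,\frac{i+1}m)$. Our main construction
imitates the autoconvolution of such a function at every integer, from above and from
below.

\begin{thm}\label{Transfer.thm}
There is an absolute constant $C_0$ with the following property. Let $n\ge g\ge2$ and
$1\le m\le g^{2/3}$, and let $f$ be an $m$-step function with $f\le\sqrt{n/g}$ and
$\|f*f\|_\infty\le1$. Then there is a set $S\subseteq\{0,\dots,n-1\}$ such that
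\[
\big|r_S(z)-g\cdot(f*f)(z/n)\big|\le C_0E\qquad\text{for every }z\in\Z.
\]
\end{thm}

For large $n$ the set is easy to describe. With $\phi=\frac{1+\sqrt5}2$, it consists of the
solutions $0\le t<n$ of a congruence
\[
t^2\equiv\big(u+\floor{k\{\phi t\}}\big)\floor{\phi t}\pmod p
\]
for which the point $(t/n,\{\phi t\})$ lies in a certain random union of rectangles.

Parabolas modulo $p$ have been used in this subject since Erd\H os and Tur\'an~\cite{ET}.
Ruzsa~\cite{Ru} observed that the sumsets of different pairs of parabolas can complement
each other, and in \cite{CRV} many parabolas are balanced by means of Weil's bound. The
construction of \cite{CRV} has three stages (a set in $\Z_p^2$, a set in a cyclic group,
and a set in an interval), and each stage multiplies the number of representations. We use
two further ideas. The parabola is made to depend on the position of $t$, so that a single
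random choice both balances the parabolas and produces the profile $f$. The golden ratio
is used to pass from $\Z$ to $\Z_p^2$, so that the carries cost only a logarithm for each
solution of the congruences.

\subsection{Results for Intervals}

\begin{thm}\label{Interval.thm}
For all integers $n\ge g\ge2$ we have:
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item $R(g,n)=n\,\Delta^{-1}(g/n)\,\big(1+O(g^{-1/3}\log^{2/3}g)\big)$;
\item $R(g,n)=\sigma\sqrt{gn}\,\big(1+O(g^{-1/3}\log^{2/3}g+g/n)\big)$;
\item $\sigma-O(g^{-1/3}\log^{2/3}g)\le\underline\rho(g)\le\overline\rho(g)\le\sigma$.
\end{enumerate}
\end{thm}

The upper bounds here are known \cite{MO,SS}; the content of the theorem is in the lower
bounds. In passing from (i) to (ii) we also show that
$\sigma^{-2}\e^2\le\Delta(\e)\le\sigma^{-2}\e^2+2\e^4$.

\subsection{Results for Finite Groups}

Let $C(g,G)$ be the size of the largest $\Bg$ set in a finite abelian group $G$. Counting
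pairs gives $C(g,G)\le\sqrt{g|G|}$. Using moduli of a special form, Cilleruelo, Ruzsa and
Vinuesa \cite[Theorem 1.7]{CRV} proved that
\[
\limsup_{n\to\infty}\frac{C(g,\Z_n)}{\sqrt n}=\sqrt g+O(g^{3/10}).
\]
We obtain a smaller error, and we obtain it for every modulus.

\begin{thm}\label{Cyclic.thm}
For all integers $n\ge g\ge2$ we have:
\renewcommand{\theenumi}{\roman{enumi}}
\begin{enumerate}
\item there is a set $S\subseteq\Z_n$ with $r_S(z)=g+O(E)$ for every $z\in\Z_n$;
\item $C(g,\Z_n)/\sqrt n=\sqrt g+O(g^{1/6}\log^{2/3}g)$.
\end{enumerate}
\end{thm}

There is a familiar limit, in the spirit of the Erd\H os--Fuchs theorem, on how flat $r_S$
can be (compare~\cite{LS}). If $\gamma:=|S|^2/|G|$ is the mean of $r_S$, then Parseval's
identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{Variance.eq}
\frac1{|G|}\sum_z\big(r_S(z)-\gamma\big)^2
=\frac1{|G|^2}\sum_{\xi\ne0}|\widehat{1_S}(\xi)|^4
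\ge\gamma\Big(1-\frac{|S|}{|G|}\Big)^2 .
\end{equation}
One might expect from this that a sparse $\Bg$ set must have $\gamma\le g-c\sqrt g$. That
would keep $C(g,G)/\sqrt{|G|}$ a fixed distance below $\sqrt g$ in all large groups. Our
last theorem shows that the expectation is wrong.

\begin{thm}\label{Group.thm}
For every $g\ge2$ there are arbitrarily large finite abelian groups $G$ with
$C(g,G)^2\ge\big(g-O(g^{7/15}\log g)\big)|G|$. In particular,
\[
\limsup_{|G|\to\infty}\frac{C(g,G)}{\sqrt{|G|}}=\sqrt g+O(g^{-1/30}\log g).
\]
\end{thm}

Section~\ref{Lemmas.sect} contains the probabilistic, algebraic and geometric lemmas that
we need, and Section~\ref{Construction.sect} assembles them into a proof of
Theorem~\ref{Transfer.thm}. We deduce Theorem~\ref{Interval.thm} in
Section~\ref{Interval.sect} and prove Theorems~\ref{Cyclic.thm} and~\ref{Group.thm} in
Section~\ref{Group.sect}. Section~\ref{Questions.sect} lists some problems that we leave
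open.

\section{Some Useful Lemmas}\label{Lemmas.sect}

The tools in this section are standard. We prove them in the forms that we use.

\subsection{Random Rounding}

We use Bernstein's inequality \cite[Section 2.8]{BLM}. If $X$ is a sum of independent
random variables, each within $2$ of its mean, and $\Var X\le\mu$, then
\[
\Pr\big[|X-{\mathbb E}X|\ge a\big]\le2\exp\Big(-\frac{a^2}{2\mu+4a/3}\Big).
\]
In particular, for $s\le\mu$ and $a=3\sqrt{s\mu}$ this probability is at most $2e^{-s}$.

\begin{lem}\label{Rounding.lem}
Let $T$ be a finite nonempty subset of an abelian group with no element of order $2$. Let
$Y(t)$, $t\in T$, be independent random variables with values in $[-1,1]$ and means $y(t)$,
and extend $Y$ and $y$ by zero outside $T$. Suppose that $\mu\ge s:=\log(20|T|^2)$ and that
\[
\sum_{\substack{t+t'=z\\ t\ne t'}}\Var\big(Y(t)Y(t')\big)\le\mu\qquad\text{for every }z.
\]
Then with probability at least $\frac9{10}$ we have $|Y*Y(z)-y*y(z)|\le7\sqrt{s\mu}$ for
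every~$z$.
\end{lem}

\begin{proof}
For fixed $z$, the two-element sets $\{t,t'\}$ with sum $z$ are disjoint, so the
corresponding products $Y(t)Y(t')$ are independent. Their sum is within $3\sqrt{s\mu}$ of
its mean, except with probability $2e^{-s}$. Each product occurs twice in $Y*Y(z)$. There
is also at most one term with $t=t'$, and it differs from $y(t)^2$ by at most $1$. Finally,
at most $|T|^2$ values of $z$ need to be considered.
\end{proof}

\subsection{Sums of Parabolas}

Let $q$ be an odd prime power and $\chi$ the quadratic character of $\F_q$, with
$\chi(0)=0$. For $v\ne0$ define
\[
P_v:=\{(t,x)\in\F_q^2\colon t^2=vx\}.
\]
The next computation is the one behind \cite[Lemma 3.2]{CRV}.

\begin{lem}\label{Parabola.lem}
If $v$, $v'$ and $v+v'$ are nonzero, then the number of pairs in $P_v\times P_{v'}$ with
sum $(z,b)$ is
\[
1+\chi(v)\chi(v')\,\chi\big((v+v')b-z^2\big).
\]
\end{lem}

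\begin{proof}
We must count the solutions $t$ of $t^2/v+(z-t)^2/v'=b$, that is, of
$(v+v')t^2-2vzt+vz^2-vv'b=0$. The discriminant is $4vv'((v+v')b-z^2)$.
\end{proof}

To control the signs $\chi(v)$ we use Weil's bound \cite[Theorem 5.41]{LN}: if a monic
polynomial $W\in\F_q[X]$ of degree $d$ is not a square, then
$|\sum_u\chi(W(u))|\le(d-1)\sqrt q$.

\begin{lem}\label{Signs.lem}
Let $k\ge2$ and let $p\ge k^4$ be prime. There is a $u\in\F_p$ such that for every
$0\le J\le2k-2$ we have $2u+J\ne0$ and
\[
c_J:=\sum_{\substack{0\le j,j'<k\\ j+j'=J}}\chi(u+j)\chi(u+j')\ll k^{3/4}.
\]
In particular, $u+j\ne0$ for $0\le j<k$.
\end{lem}

\begin{proof}
Let $T_J(u)$ be the part of the sum with $j<j'$, so that $|c_J|\le2|T_J(u)|+1$. The pairs
$\{j,j'\}$ occurring in $T_J$ are disjoint. So when $T_J(u)^4$ is expanded, the resulting
polynomial of degree $8$ is a square only if the four pairs coincide two by two, which
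happens for at most $3k^2$ terms. Hence
\[
\sum_{u\in\F_p}T_J(u)^4\le3k^2p+7k^4\sqrt p\le10k^2p.
\]
The conditions $2u+J\ne0$ exclude fewer than $p/2$ values of $u$. One of the remaining
values therefore has $\sum_JT_J(u)^4\le40k^3$.
\end{proof}

\begin{lem}\label{Pattern.lem}
Let $U\subseteq\F_q$ have $N$ elements, and let $\omega\colon U\to\{\pm1\}$. If $q$ is
large enough in terms of $N$, then there is a $u\in\F_q$ with $\chi(u+w)=\omega(w)$ for all
$w\in U$.
\end{lem}

\begin{proof}
By Weil's bound, $\sum_u\prod_{w\in U}(1+\omega(w)\chi(u+w))\ge q-N2^N\sqrt q$. The terms
with $-u\in U$ contribute at most $N2^N$. Some other term is therefore positive, and it
gives the required $u$.
\end{proof}

\subsection{Lattice Points in Thin Rectangles}

Let $\phi=\frac{1+\sqrt5}2$, and define the linear map
\[
\iota(t,x):=(t,\ \phi t-x).
\]
The following lemma is a local form of the classical discrepancy estimate for the
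multiples of $\phi$ (see \cite[Chapter 2]{KN}). It is essential for us that the error
depends on the area of the rectangle and not on its length.

\begin{lem}\label{Lattice.lem}
Let $H_1$ and $H_2$ be bounded intervals, with or without their endpoints, and suppose
that $H_2$ has length $h\le1$. If $H_1\times H_2$ has area $a$, then it contains
$a+O(\log(2+a))$ points of $\iota(\Z^2)$.
\end{lem}

\begin{proof}
If $h=0$ there is at most one such point, so assume that $h>0$. Let $F\le F'$ be
consecutive Fibonacci numbers; they are coprime, and $|\phi-F'/F|<F^{-2}$. Let $t$ run
through a block $t_0,\dots,t_0+F-1$ and let $x$ run through $\Z$. The numbers
$\phi t_0+(t-t_0)F'/F-x$ then run exactly once through $\phi t_0+\frac1F\Z$, and each is
within $1/F$ of $\phi t-x$. Hence the number of these pairs with $\phi t-x\in H_2$ differs
from $Fh$ by at most $3$.

Suppose that $H_1$ contains $N$ integers, so that $|Nh-a|\le1$. From the left end of these
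integers, repeatedly remove the longest possible block whose length is a Fibonacci number.
Stop when fewer than $1/h$ integers remain. Each step removes at least half of what is
left, so there are $O(\log(2+a))$ steps. The remaining integers account for less than $1$
in $Nh$. They lie inside a Fibonacci block of length at most $2/h$, so they contribute at
most $5$ points.
\end{proof}

\section{Constructions of Sets with Prescribed Sums}\label{Construction.sect}

In this section we prove Theorem~\ref{Transfer.thm}. We may assume that $g$ is large,
since for bounded $g$ the empty set will do once $C_0$ is increased.

\subsection{A Probabilistic Construction for Small $n$}

Suppose that $n\le g^{21}$, and set $\pi(t):=\sqrt{g/n}\,f(t/n)\in[0,1]$. For each $z$, the
function $t\mapsto\pi(t)\pi(z-t)$ is piecewise constant, with $O(m)$ pieces and with values
in $[0,1]$. Therefore
\[
\sum_{t\in\Z}\pi(t)\pi(z-t)=\int\pi(t)\pi(z-t)\,dt+O(m)=g\cdot(f*f)(z/n)+O(m).
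\]
Put each $t\in\{0,\dots,n-1\}$ into $S$ independently with probability $\pi(t)$.
Lemma~\ref{Rounding.lem} applies to $Y=1_S$ with $\mu=2g$. It gives a set $S$ for which
the total error is $O(m+\sqrt{g\log g})=O(E)$.

\subsection{The Main Construction}

From now on $n>g^{21}$. Let $k:=g^2$. By Bertrand's postulate there is a prime $p$ such
that
\[
K:=\frac n{mkp^2}\qquad\text{satisfies}\qquad(g\log g)^{1/3}\le K\le4(g\log g)^{1/3}.
\]
Since $mkK\le g^4$, we have $p^2\ge g^{17}$, and so $p\ge k^4$. The size of $K$ has been
chosen so that
\begin{equation}\label{Balance.eq}
\sqrt{gK\log g}\ll E\qquad\text{and}\qquad\frac gK\log K\ll E.
\end{equation}
Fix $u\in\F_p$ as in Lemma~\ref{Signs.lem}.

Divide $[0,n)\times[0,1)$ into the {\em cells}
\[
Q_{ij}:=\Big[\frac{in}m,\frac{(i+1)n}m\Big)\times\Big[\frac jk,\frac{j+1}k\Big)
\qquad(0\le i<m,\ 0\le j<k),
\]
each of area $Kp^2$. For an integer $0\le t<n$ put $\xi(t):=(t,\floor{\phi t})$. The points
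$\xi(t)$ are exactly the points of $\Z^2$ whose images under $\iota$ lie in
$[0,n)\times[0,1)$. Given a set $B$ of index pairs $(i,j)$, define
\begin{equation}\label{S.eq}
S:=\bigcup_{(i,j)\in B}
\big\{t\colon\ \iota(\xi(t))\in Q_{ij},\ \ \xi(t)\bmod p\in P_{u+j}\big\}.
\end{equation}

It remains to choose $B$. Let $a_i$ be the value of $f$ on $[\frac im,\frac{i+1}m)$, and
set
\[
h_I:=\frac1m\sum_{i+i'=I}a_ia_{i'},\qquad
d_J:=\frac1k\,\#\{0\le j,j'<k\colon j+j'=J\}.
\]
Let $\tau(x):=\max\{0,1-|x-1|\}$ be the autoconvolution of $1_{[0,1)}$. Expanding $f$ into
$m$ steps and $1_{[0,1)}$ into $k$ steps, we find that
\begin{equation}\label{Tents.eq}
f*f(x)=\sum_Ih_I\,\tau(mx-I),\qquad\tau(y)=\sum_Jd_J\,\tau(ky-J).
\end{equation}
In particular $h_I=f*f(\frac{I+1}m)\le1$, and taking $I=2i$ shows that $a_i\le\sqrt m$.
Thus
\[
\pi_i:=a_i\sqrt{\frac g{Kmk}}\le1 .
\]
Put each $(i,j)$ into $B$ independently with probability $\pi_i$. Define
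\[
N(I,J):=\sum1,\qquad M(I,J):=\sum\chi(u+j)\chi(u+j'),
\]
where both sums run over the ordered pairs of elements $(i,j),(i',j')$ of $B$ with sum
$(I,J)$.

We apply Lemma~\ref{Rounding.lem} in $\Z^2$, once to $1_B(i,j)$ and once to
$\chi(u+j)1_B(i,j)$. The autoconvolutions of the means are $\frac gKh_Id_J$ and
$\frac g{Kk}h_Ic_J$ respectively, and in both cases we may take $\mu=g/K$. In view of
\eqref{Balance.eq} and Lemma~\ref{Signs.lem}, we can therefore fix $B$ so that
\begin{equation}\label{NM.eq}
KN(I,J)=g\,h_Id_J+O(E),\qquad KM(I,J)\ll gk^{-1/4}+E\ll E
\end{equation}
for all $I$ and $J$. In particular $N(I,J)\ll g/K$. Only $O(g^3)$ events had to be
controlled in this random step, however large $n$ may be.

\subsection{Counting Representations}

Fix $z\in\Z$. If $t,t'\in S$ and $t+t'=z$, then $\xi(t)+\xi(t')=(z,b)$ for some integer
$b$, and
\[
y:=\phi z-b=\{\phi t\}+\{\phi t'\}\in[0,2).
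\]
There are thus two possible values of $b$, corresponding to $y=\{\phi z\}$ and
$y=\{\phi z\}+1$. Fix one of them.

Next fix $(i,j),(i',j')\in B$, with sum $(I,J)$. By \eqref{S.eq}, the representations with
this value of $b$ that come from these two cells correspond bijectively to the points
$\xi\in\Z^2$ satisfying
\begin{gather}
\iota(\xi)\in Q_{ij}\cap\big((z,y)-Q_{i'j'}\big),\label{Geometric.eq}\\
\xi\bmod p\in P_{u+j},\qquad\big((z,b)-\xi\big)\bmod p\in P_{u+j'}.\label{Algebraic.eq}
\end{gather}
By Lemma~\ref{Parabola.lem}, condition \eqref{Algebraic.eq} selects exactly
\[
1+\chi(u+j)\chi(u+j')\,\kappa_J,\qquad\text{where }\kappa_J:=\chi\big((2u+J)b-z^2\big),
\]
cosets of $p\Z^2$. The factor $\kappa_J$ depends on the two cells only through $J$.

The set in \eqref{Geometric.eq} is a rectangle with sides parallel to the axes. It is empty
unless
\begin{equation}\label{Relevant.eq}
0\le mz/n-I<2\qquad\text{and}\qquad0\le ky-J<2,
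\end{equation}
and its area is $Kp^2\,\tau(mz/n-I)\,\tau(ky-J)$. Apply Lemma~\ref{Lattice.lem} to a
translate of this rectangle, scaled by $1/p$. We find that {\em every} coset of $p\Z^2$
contains
\[
K\,\tau(mz/n-I)\,\tau(ky-J)+O(\log K)
\]
solutions of \eqref{Geometric.eq}. We therefore do not need to know which cosets were
selected.

Now sum over the pairs of cells. At most four pairs $(I,J)$ satisfy \eqref{Relevant.eq}.
So the number of representations with the given $b$ is
\[
\sum_{I,J}K\big(N(I,J)+\kappa_JM(I,J)\big)\,\tau(mz/n-I)\,\tau(ky-J)
+O\Big(\frac gK\log K\Big).
\]
By \eqref{NM.eq}, \eqref{Balance.eq} and \eqref{Tents.eq}, this equals
\[
g\cdot(f*f)(z/n)\,\tau(y)+O(E).
\]
Since $\tau(\{\phi z\})+\tau(\{\phi z\}+1)=1$, adding the contributions of the two values
of $b$ gives $r_S(z)=g\cdot(f*f)(z/n)+O(E)$. This proves Theorem~\ref{Transfer.thm}.\qed

\section{Lower Bounds for $R(g,n)$ Arising from $\Delta(\e)$}\label{Interval.sect}

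\subsection{Replacing a Function by a Step Function}

The discretization by moving averages in the next proof is that of Schinzel and
Schmidt~\cite{SS}, as presented in \cite[Section 6]{CRV}.

\begin{prop}\label{Function.prop}
Let $n\ge g\ge2$. Let $F\colon\R\to[0,1]$ be measurable and supported on $[0,1]$, with
$\|F*F\|_\infty\le g/n$. Then
\[
R(g,n)^2\ge n^2\Big(\int F\Big)^2-O(nE).
\]
\end{prop}

\begin{proof}
Since $n^2(\int F)^2=n^2\int F*F\le2gn$, we may assume that $g$ is large. Let
$L:=\floor{g^{1/3}}$ and $m:=L^2$. The function $F_1(x):=F(x/(1-\frac1L))$ is supported on
$[0,1-\frac1L]$ and satisfies $\|F_1*F_1\|_\infty\le g/n$. For $i\in\Z$ set
\[
a_i:=L\int_{(i+1-L)/m}^{(i+1)/m}F_1(x)\,dx .
\]
These numbers lie in $[0,1]$ and vanish unless $0\le i<m$. Let $f_0$ be the $m$-step
function with values $a_i$. Almost every $x$ lies in exactly $L$ of the intervals of
integration, so $\int f_0=\int F_1=(1-\frac1L)\int F$.

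For each $I$ we have
\[
\frac1m\sum_{i+i'=I}a_ia_{i'}=\iint F_1(x)F_1(y)\,w(x,y)\,dx\,dy,
\]
where $w(x,y)$ is the number of integers common to the intervals
\[
[mx-1,\ mx-1+L]\qquad\text{and}\qquad[I-my+1-L,\ I-my+1].
\]
These intervals have length $L$ and are offset by $s:=m(x+y)-I-2+L$. Hence
$w\le L-|s|+1$ if $|s|\le L$, and $w=0$ otherwise. Integrating this bound against
$F_1*F_1$ and using \eqref{Tents.eq}, we obtain
\[
\|f_0*f_0\|_\infty\le\frac gn\cdot\frac{L^2+2L}m=\frac gn\Big(1+\frac2L\Big).
\]

Define $0<\theta\le1$ by $\theta^2=(1-C_0E/g)/(1+2/L)$, and apply
Theorem~\ref{Transfer.thm} to $f:=\theta\sqrt{n/g}\,f_0$. Since
$g\|f*f\|_\infty\le g-C_0E$, the resulting set $S$ is a $\Bg$ set. The function $f*f$ has
total variation at most $2m$, so
\[
|S|^2=\sum_{z=0}^{2n}r_S(z)=gn\Big(\int f\Big)^2+O(gm+nE)
=\theta^2\Big(1-\frac1L\Big)^2n^2\Big(\int F\Big)^2+O(nE).
\]
Finally $\theta^2(1-\frac1L)^2=1-O(E/g)$ and $n^2(\int F)^2\le2gn$.
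\end{proof}

We recover the fact that allowing fractional densities does not change $\Delta$.

\begin{cor}\label{Fractional.cor}
If $F\colon\R\to[0,1]$ is measurable and supported on $[0,1]$, then
$\Delta(\int F)\le\|F*F\|_\infty$. In particular, $\Delta(\e)\le\e^2$.
\end{cor}

\begin{proof}
We may assume that $\int F>0$. Let $n\to\infty$ with $g=\lceil n\|F*F\|_\infty\rceil$.
Proposition~\ref{Function.prop} gives $R(g,n)/n\ge\int F-o(1)$, and the first assertion
follows from \eqref{MO.eq} and the continuity of $\Delta$. For the second, take
$F=\e1_{[0,1]}$.
\end{proof}

\subsection{The Behavior of $\Delta(\e)$ Near Zero}

\begin{prop}\label{Delta.prop}
We have $\sigma^{-2}\e^2\le\Delta(\e)\le\sigma^{-2}\e^2+2\Delta(\e)^2
\le\sigma^{-2}\e^2+2\e^4$ for $0<\e\le1$.
\end{prop}

\begin{proof}
The first inequality follows from the definition of $\sigma$, and the last from
Corollary~\ref{Fractional.cor}. For the middle one, put $\gamma:=\Delta(\e)$; we may assume
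that $\gamma<\frac12$. Let $f$ be admissible in the definition of $\sigma$, and set
\[
f_1(x):=\sqrt{\frac\gamma{1-2\gamma}}\;f\Big(\frac x{1-2\gamma}\Big),
\qquad F:=f_1*\frac1{2\gamma}1_{[0,2\gamma]} .
\]
Then $F$ is supported on $[0,1]$, and $\|F*F\|_\infty\le\|f_1*f_1\|_\infty\le\gamma$. For
any interval $H$ of length $2\gamma$,
\[
\Big(\int_Hf_1\Big)^2\le\int_{H+H}f_1*f_1\le4\gamma^2,
\]
which shows that $F\le1$. Corollary~\ref{Fractional.cor} now gives
$\e\ge\int F=\sqrt{\gamma(1-2\gamma)}\int f$. Taking the supremum over $f$ yields
$\gamma-2\gamma^2\le\sigma^{-2}\e^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Interval.thm}]
Let $\e:=\Delta^{-1}(g/n)$. For every $0<\theta<1$ there is a set $A\subseteq[0,1)$ of
measure $\e$ such that $F=\theta1_A$ satisfies the hypotheses of
Proposition~\ref{Function.prop}. Letting $\theta\to1$ and using \eqref{MO.eq}, we get
\[
n^2\e^2-O(nE)\le R(g,n)^2\le n^2\e^2.
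\]
By Corollary~\ref{Fractional.cor} we have $n^2\e^2\ge gn$. Hence $R(g,n)=n\e(1+O(E/g))$,
which is (i). Proposition~\ref{Delta.prop} gives
$\sigma^2gn(1-2g/n)\le n^2\e^2\le\sigma^2gn$, and (ii) and (iii) follow.
\end{proof}

\section{Constructions of $\Bg$ Sets in Finite Groups}\label{Group.sect}

\subsection{Cyclic Groups}

\begin{proof}[Proof of Theorem~\ref{Cyclic.thm}]
Let $0\le\theta\le1$. Apply Theorem~\ref{Transfer.thm} with $m=1$ and $f=\theta1_{[0,1)}$,
and reduce the resulting set modulo $n$. For $0\le z<n$, the residue class of $z$ has
$r_S(z)+r_S(z+n)$ representations. This number is within $2C_0E$ of
\[
\theta^2g\big(\tau(z/n)+\tau(z/n+1)\big)=\theta^2g.
\]
The choice $\theta=1$ proves (i). For (ii) we may assume that $g$ is large and take
$\theta^2=1-2C_0E/g$. We obtain a $\Bg$ set in $\Z_n$ with $|S|^2\ge(g-4C_0E)n$.
\end{proof}

\subsection{Making the Fluctuations One-Sided}

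We turn to Theorem~\ref{Group.thm}. The first step reduces it to a finite problem about
sets with signs.

\begin{lem}\label{Lift.lem}
Let $U$ be a finite vector space over $\F_\ell$, where $\ell$ is an odd prime. Let
$B\subseteq U$ and $\omega\colon U\to\{\pm1\}$, and put $N:=1_B*1_B$ and
$M:=(\omega1_B)*(\omega1_B)$. If $N+|M|\le g$ everywhere, then there are arbitrarily large
abelian groups $G$ with $C(g,G)^2/|G|\ge|B|^2/|U|$.
\end{lem}

\begin{proof}
Let $q$ be a large power of $\ell$, and identify $U$ with an additive subgroup of $\F_q$.
Choose $u$ as in Lemma~\ref{Pattern.lem}. Then $u\notin U$, so $2u+w\ne0$ for all $w\in U$.
Let
\[
G:=U\times\F_q^2,\qquad S:=\bigcup_{w\in B}\{w\}\times P_{u+w}.
\]
We have $|S|=|B|q$, and Lemma~\ref{Parabola.lem} gives
\[
r_S(w,z,b)=N(w)+\chi\big((2u+w)b-z^2\big)M(w)\le g.\qedhere
\]
\end{proof}

Choosing $\omega$ at random would make $M$ of size about $\sqrt g$ at most points. Instead
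we use a Legendre symbol to confine the large values of $M$ to one hyperplane. We then use
the same symbol to bias $B$ slightly, so that $N$ drops on that hyperplane by more than
enough to absorb them.

\begin{proof}[Proof of Theorem~\ref{Group.thm}]
We may assume that $g$ is large. Put $x:=g^{1/5}$. For all large $y$, the interval
$[y-y^{3/5},y]$ contains a prime congruent to $3$ modulo $4$ \cite[Theorem 3]{BHP}. So we
can choose such a prime $\ell$ with
\[
x+x^{2/3}\le\ell\le x+2x^{2/3}.
\]
Let $\psi$ be the Legendre symbol modulo $\ell$, and let $\delta_0$ be the indicator
function of $0\in\F_\ell$. Since $\psi(-1)=-1$, the usual evaluation of
$\sum_t\psi(t(t-s))$ gives
\begin{equation}\label{Jacobi.eq}
\psi*\psi=1-\ell\,\delta_0 .
\end{equation}
Define positive numbers $\alpha$ and $\eta$ by
\[
\alpha^2\ell^5=g-g^{7/15}\log g,\qquad\eta^2=\frac{\log\ell}{\ell^2}.
\]
Then $1-\alpha\asymp\ell^{-1/3}$. Consequently $\pi(s):=\alpha+\eta\psi(s)$ lies in
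$[0,1]$, and $1-\pi(s)\ll\ell^{-1/3}$.

Let $V:=\F_\ell^4$ and $U:=\F_\ell\times V$. By Lemma~\ref{Rounding.lem}, applied to
independent uniform signs, there is a function $\beta\colon V\to\{\pm1\}$ with
\begin{equation}\label{Beta.eq}
\|\beta*\beta\|_\infty\ll\ell^2\sqrt{\log\ell}.
\end{equation}
Fix such a $\beta$ and set $\omega(s,v):=(\psi(s)+\delta_0(s))\beta(v)$. Put each
$(s,v)\in U$ into $B$ independently with probability $\pi(s)$.

The mean of $1_B$ at $(s,v)$ is $\pi(s)$. By \eqref{Jacobi.eq} and the fact that $\psi$ has
sum zero, the autoconvolution of this mean on $U$ is
\[
\ell^4\big(\alpha^2\ell+\eta^2\psi*\psi(s)\big)
=\alpha^2\ell^5+\ell^2\log\ell-\delta_0(s)\,\ell^3\log\ell.
\]
The mean of $\omega1_B$ at $(s,v)$ is $\nu(s)\beta(v)$, where
$\nu:=\alpha\psi+\eta+(\alpha-\eta)\delta_0$. We have
\[
\nu*\nu(s)=\alpha^2\psi*\psi(s)+\eta^2\ell+O(1)\ll1+\ell\,\delta_0(s).
\]
So by \eqref{Beta.eq}, the autoconvolution of this second mean is
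$O\big((\ell^2+\delta_0(s)\ell^3)\sqrt{\log\ell}\,\big)$.

Two distinct points of $U$ both lie in $B$ with probability $1-O(\ell^{-1/3})$. Hence
Lemma~\ref{Rounding.lem} applies to $1_B$ and to $\omega1_B$ with $\mu\ll\ell^{14/3}$.
Writing $Z:=\ell^{7/3}\sqrt{\log\ell}$, we can therefore fix $B$ so that for all $(s,v)$,
\begin{align*}
N(s,v)&=\alpha^2\ell^5-\delta_0(s)\,\ell^3\log\ell+O(Z),\\
M(s,v)&\ll\delta_0(s)\,\ell^3\sqrt{\log\ell}+Z.
\end{align*}
When $s=0$, the drop $\ell^3\log\ell$ in $N$ exceeds $|M|$. Since
$Z\ll g^{7/15}\sqrt{\log g}$, it follows that at every point of $U$,
\[
N+|M|\le\alpha^2\ell^5+O(Z)\le g.
\]
Averaging the formula for $N$ over $U$ gives
\[
|B|^2/|U|=\alpha^2\ell^5+O(Z)=g-O(g^{7/15}\log g).
\]
Lemma~\ref{Lift.lem} now proves the first assertion of the theorem. The second follows from
the first and the bound $C(g,G)\le\sqrt{g|G|}$.
\end{proof}

\section{Some Remaining Questions}\label{Questions.sect}

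\subsection{Fixed Values of $g$}

The principal question is still whether $R(g,n)/\sqrt n$ converges for each $g\ge4$.
Theorem~\ref{Interval.thm} shows only that
$\overline\rho(g)-\underline\rho(g)\ll g^{-1/3}\log^{2/3}g$. We have made no attempt to
optimize our constants, and we claim no improvement for small $g$.

\subsection{The True Size of the Error Terms}

By \eqref{Variance.eq}, the error in Theorem~\ref{Cyclic.thm}(i) cannot be $o(\sqrt g)$, so
the correct exponent lies between $\frac12$ and $\frac23$. Our exponent comes from
balancing the two terms in \eqref{Balance.eq}. The second term arises because we allow the
lattice point error to be as bad as possible for every pair of cells at once. We do not
know whether a different construction can avoid this.

For arbitrary abelian groups, it is shown in \cite[Section 2]{CRV} that
$C(g,G)\le\sqrt{(g-1)|G|}+O(1)$. Together with Theorem~\ref{Group.thm}, this gives
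\[
1\le g-\limsup_{|G|\to\infty}\frac{C(g,G)^2}{|G|}\ll g^{7/15}\log g.
\]
Is the middle expression bounded? Is it $o(\sqrt g)$ when $G$ is required to be cyclic?

\subsection{More Than Two Summands}

Both of our constructions rest on Lemma~\ref{Parabola.lem}, in which the number of
solutions is governed by a single sign that we are free to reverse. We know of no
substitute for this lemma for sums of three or more elements. Does
Theorem~\ref{Transfer.thm} have an analogue for threefold sums, even with an error $o(g)$
that is uniform in~$n$?

\end{document}
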